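\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{Sequential hedgehogs in topological groups\\ via biased binary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IQ}{\mathbb Q}
\newcommand{\IP}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Auth}{\mathrm{Auth}_+(I)}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\maketitle
\begin{abstract}
Suppose that a topological group $G$ contains a copy of $[0,1]$ all of whose
autohomeomorphisms extend to continuous endomorphisms of $G$. T.~Banakh,
D.~Repov\v{s} and L.~Zdomskyy proved that $G$ then contains the sequential
hedgehog, and hence the Fr\'echet-Urysohn fan. We give a short self-contained
proof. The hedgehog is defined by one formula, and its topology is detected by
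the distribution functions of two random numbers with independent binary
digits. We also recover the application to functors of free topological groups.
\end{abstract}
\medskip

\centerline{\large\textbf{Introduction}}
\medskip

D.~Shakhmatov \cite{Sh} showed that finite-dimensional compacta cannot be
embedded into finite-dimensional topological groups in a functorial
way.\footnotetext{\emph{2020 MSC.} 22A05, 54H11, 54C20, 18B30.}
T.~Banakh and M.~Zarichnyi \cite{BZa} found the same obstruction for the
interval $I=[0,1]$. They called an embedding of $I$ into a topological group $G$
\emph{functorial} if every autohomeomorphism of $I$ extends to a continuous
homomorphism $G\to G$, and proved that such a group is neither metrizable nor
finite-dimensional.

A question from \cite{BZa} led to a sharper result. The \emph{sequential
hedgehog} $IS_\w$ is the quotient of $I\times\w$ obtained by collapsing
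$\{0\}\times\w$ to a point, the \emph{vertex}. Using a convergent sequence with
limit $0$ in place of $I$ gives the \emph{Fr\'echet-Urysohn fan}
$S_\w\subset IS_\w$. The character of $S_\w$ is the cofinality $\dd$ of
$(\w^\w,\le)$. Our aim is a simpler proof of the following theorem of T.~Banakh,
D.~Repov\v{s} and L.~Zdomskyy \cite[Theorem~1]{BRZ}.

\begin{theorem}\label{main}
Every topological group into which $I$ embeds functorially has a subspace
homeomorphic to $IS_\w$.
\end{theorem}

The only earlier proof known to us is that of \cite{BRZ}, and we keep several of
its ideas. The spines of the hedgehog are alternating products of points of $I$.
They are pushed towards the product formed by the two end-points of $I$, and two
homeomorphisms share this task along alternating blocks of indices. The argument
for injectivity (Lemma~\ref{distinct} below) also comes from there.

The difficult part of \cite{BRZ} is the construction of these homeomorphisms.
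They are obtained as limits of an induction over a Cantor scheme, with a case
analysis at each step and with M.~Tkachenko's lemma on permuted products to
control the accumulated errors. A further diagonal argument then shortens the
spines so as to separate them. Here the group enters the construction only
through a sequence of positive numbers, fixed in advance by compactness. What
remains is a statement about real functions, Lemma~\ref{coins}, in which both
homeomorphisms are written down directly. They can be taken close to the
identity, so the same argument works at every point of the hedgehog and no
shortening is needed.

Distribution functions of numbers with independent digits are a classical source
of singular homeomorphisms, see \cite{Sa,Ma}. Suppressing digits on alternating
blocks is also an old device; compare P.~Erd\H{o}s' decomposition of a real
number into two Liouville numbers \cite{Er}.

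For completeness we also deduce \cite[Theorem~2]{BRZ}. Let $\mathcal T$ be a
full subcategory of the category of topological spaces. A \emph{functor of a free
topological group} on $\mathcal T$ is a functor $F$ from $\mathcal T$ to
topological groups, together with embeddings $X\subset FX$ such that the
continuous homomorphism $Ff:FX\to FY$ extends $f$ for each morphism $f:X\to Y$.

\begin{theorem}\label{functor}
Let $F$ be such a functor, and let $I$ and $X$ be objects of $\mathcal T$. If
$\IQ$ (resp.\ $I$) embeds into $X$, then $S_\w$ (resp.\ $IS_\w$) embeds into
$FX$. In both cases the character of $FX$ is at least $\dd$.
\end{theorem}

Topological groups are assumed to be Hausdorff. The remark after the proof of
Theorem~\ref{main} shows that this costs no generality.
\bigskip

\centerline{\large\textbf{Proof of Theorem~\ref{main}}}
\medskip

Fix a functorial embedding $x\mapsto[x]$ of $I$ into a group $G$ with neutral
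element $e$, and let $\langle I\rangle$ be the subgroup generated by its image.
Let $\Auth$ be the set of increasing autohomeomorphisms of $I$. For $h\in\Auth$
choose a continuous homomorphism $\hat h:G\to G$ with $\hat h([x])=[h(x)]$ for
all $x\in I$. We write $\|\cdot\|$ for the supremum norm.

For $n\in\w$ define a path $z_n:I\to G$ by
$$
z_n(t)=\prod_{i=0}^{2^n-1}\Big[\frac{i}{2^n}\Big]^{-1}\Big[\frac{i+t}{2^n}\Big].
$$
All products are taken from left to right in increasing order of $i$. Clearly
$z_n(0)=e$. At $t=1$ the product telescopes to
$$a=[0]^{-1}[1]\ne e.$$
The first halves of these paths define a continuous map $z:H\to G$,
$z(t,n)=z_n(t)$, on the copy
$H=([0,\frac12]\times\w)/(\{0\}\times\w)$ of $IS_\w$. Theorem~\ref{main} is
contained in the following statement.

\begin{proposition}\label{hedgehog}
The map $z$ is a closed embedding of $H$ into $\langle I\rangle\setminus\{a\}$.
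\end{proposition}

The main step is the next lemma.

\begin{lemma}\label{locfin}
For any sequence $(d_n)_{n\in\w}$ in $(0,1]$, every
$g\in\langle I\rangle\setminus\{a\}$ has a neighborhood that meets only finitely
many of the sets $z_n([d_n,1])$.
\end{lemma}

We derive it from a fact that does not involve $G$.

\begin{lemma}\label{coins}
Let $N\in\w$ and let $(\e_n)_{n\in\w}$ be a sequence in $(0,1)$. There are
$h_0,h_1\in\Auth$ with $\|h_0-\id\|,\|h_1-\id\|\le2^{-N}$ such that for each
$n\ge N$ some $h\in\{h_0,h_1\}$ satisfies
\begin{equation}\label{squeeze}
h\Big(\frac{i+1}{2^n}\Big)-h\Big(\frac{i+\e_n}{2^n}\Big)\le\e_n
\quad\mbox{for all } 0\le i<2^n.
\end{equation}
\end{lemma}

\begin{proof}
Decreasing $\e_n$ makes (\ref{squeeze}) stronger, so we may assume that
$\e_n=2^{-l_n}$ for integers $0<l_0<l_1<\cdots$. Put
$$W_n=\{n+1,\dots,n+l_n\},\qquad m_0=1,\qquad m_{k+1}=m_k+l_{m_k}.$$
If $m_k\in W_n$, then $n<m_k$ and so $n+l_n<m_{k+1}$. Thus $W_n$ contains at
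most one of the numbers $m_k$. For $n\ge N$ it therefore misses at least one of
the two infinite sets
$$M_r=\{1,\dots,N\}\cup\{m_{2k+r}:k\in\w\},\qquad r\in\{0,1\}.$$

Given $r$, take independent random digits $b_1,b_2,\ldots\in\{0,1\}$ with
$$
\IP(b_j=1)=\begin{cases}1/2&\mbox{if } j\in M_r,\\
2^{-j}\e_j&\mbox{otherwise,}\end{cases}
$$
and set
$$\xi=\sum_{j\ge1}b_j2^{-j},\qquad h_r(x)=\IP(\xi\le x).$$
Infinitely many digits are fair and a real number has at most two binary
expansions, so $\xi$ has no atoms. Each digit takes both values with positive
probability, so every dyadic interval has positive probability. Hence
$h_r\in\Auth$. Since the first $N$ digits are fair, $h_r$ fixes all points
$i/2^N$, which gives $\|h_r-\id\|\le2^{-N}$.

Now let $n\ge N$ and choose $r$ with $W_n\cap M_r=\emptyset$. For $h=h_r$, the
left side of (\ref{squeeze}) is the probability that $i+\e_n<2^n\xi<i+1$. If
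$b_j=0$ for all $j\in W_n$, then $2^n\xi$ is an integer plus a number in
$[0,\e_n]$, and this event does not occur. So its probability is at most
$\sum_{j\in W_n}2^{-j}\e_j\le\e_n$.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{locfin}.}
Choose disjoint open sets $U\ni a$ and $V\ni g$. As $g$ is a finite product of
elements $[x]^{\pm1}$, there is $N$ such that $\hat h(g)\in V$ whenever
$h\in\Auth$ and $\|h-\id\|\le2^{-N}$.

For each $n$ consider the continuous map $w_n:I^{2^n}\times I^{2^n}\to G$,
$$w_n(x,y)=[0]^{-1}\Big(\prod_{i=0}^{2^n-1}[x_i][y_i]^{-1}\Big)[1].$$
It equals $a$ on the diagonal. By compactness there is $\e_n\in(0,d_n)$ such that
$w_n(x,y)\in U$ whenever $|x_i-y_i|\le\e_n$ for all $i$. Apply
Lemma~\ref{coins} to $N$ and $(\e_n)_{n\in\w}$ to get $h_0$ and $h_1$.

Let $n\ge N$, let $h\in\{h_0,h_1\}$ satisfy (\ref{squeeze}), and let
$t\in[d_n,1]$. Since $h$ fixes $0$ and $1$, we have
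$$
\hat h(z_n(t))=w_n(x,y),\quad\mbox{where }\
x_i=h\Big(\frac{i+t}{2^n}\Big),\ \ y_i=h\Big(\frac{i+1}{2^n}\Big).
$$
By (\ref{squeeze}) and monotonicity, $0\le y_i-x_i\le\e_n$. Thus
$\hat h(z_n(t))\in U$. Consequently the neighborhood
$\hat h_0^{-1}(V)\cap\hat h_1^{-1}(V)$ of $g$ misses $z_n([d_n,1])$ for every
$n\ge N$.
\hfill$\Box$
\medskip

\begin{lemma}\label{distinct}
The elements $e$, $a$ and $z_n(t)$, where $n\in\w$ and $0<t<1$, are pairwise
distinct.
\end{lemma}

\begin{proof}
Each of these elements is defined by a word without repeated letters, the word
for $e$ being empty. The word for $z_n(t)$ has exactly $2^{n+1}-1$ letters in
$(0,1)$, the smallest being $t/2^n$. The words for $e$ and $a$ have none, and we
already know that $e\ne a$. For any other pair, some $x\in(0,1)$ therefore occurs
in exactly one of the two words. If the two elements were equal, we could solve
for this letter and get $[x]=w$, where $w$ is a word in letters other than $x$.
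Take $h\in\Auth$ that moves $x$ and fixes the finitely many letters of $w$. Then
$[h(x)]=\hat h(w)=w=[x]$, which is impossible.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{hedgehog}.}
By Lemma~\ref{distinct}, the continuous map $z$ is injective and omits $a$. Let
$C\subset H$ be closed and let $g\in\langle I\rangle\setminus(z(C)\cup\{a\})$. We
must show that $g\notin\overline{z(C)}$.

If $C$ does not contain the vertex, then $z(C)=\bigcup_{n\in\w}z_n(C_n)$ for
compact sets $C_n\subset(0,\frac12]$. The compact sets $z_n(C_n)$ do not contain
$g$, and by Lemma~\ref{locfin} some neighborhood of $g$ meets only finitely many
of them. Hence $g\notin\overline{z(C)}$.

If $C$ contains the vertex, then $g\ne e$. Choose an open set $O\ni e$ with
$g\notin\overline O$. The previous case applies to $C'=C\setminus z^{-1}(O)$, and
$z(C)\subset O\cup z(C')$. Again $g\notin\overline{z(C)}$.
\hfill$\Box$
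\medskip

\noindent\textbf{Remark.}
Only increasing homeomorphisms of $I$ were used. One can also obtain a copy of
$IS_\w$ that is closed in $\langle I\rangle$: restrict the paths $z_n$ to initial
segments lying in a closed neighborhood of $e$ that misses $a$.

If $G$ is not Hausdorff, let $q:G\to G/\overline{\{e\}}$ be the quotient map.
Every open subset of $G$ is the preimage of an open set, and continuous
endomorphisms of $G$ descend to the quotient. So $x\mapsto q([x])$ is a
functorial embedding into a Hausdorff group. By Proposition~\ref{hedgehog},
$q\circ z$ is an embedding, and hence so is $z$.
\bigskip

\centerline{\large\textbf{Proof of Theorem~\ref{functor}}}
\medskip

As in \cite{BRZ}, we lift the fan from $FI$ to $FX$ along a suitable map
$X\to I$. The following variant of a lemma from that paper provides the map. Let
$D$ be the set of dyadic rationals in $[0,1)$.

\begin{lemma}\label{section}
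Let $X$ be a completely regular space with a subspace $Y$ homeomorphic to $\IQ$
(resp.\ $I$). Then there are a continuous map $f:X\to I$ and a right-continuous
map $\sigma:D\to X$ (resp.\ a continuous map $\sigma:I\to X$) with
$f\circ\sigma=\id$.
\end{lemma}

\begin{proof}
The traces on $Y$ of the cozero sets of $X$ form a base of $Y$, which contains a
countable base. The corresponding functions define a continuous map
$u:X\to I^\w$ that embeds $Y$. We shall take $f=v\circ u$ for a continuous map
$v:I^\w\to I$.

If there is a homeomorphism $\sigma:I\to Y$, let $v$ be a Tietze extension of
$(u\circ\sigma)^{-1}:u(Y)\to I$.

Suppose that $Y$ is homeomorphic to $\IQ$, and fix a compatible metric on $I^\w$.
Since $u(Y)$ has no isolated points, we can choose closed balls $B_s$,
$s\in\{0,1\}^{<\w}$, with centers in $u(Y)$ and radii in $(0,2^{-|s|}]$, such
that $B_{s0}$ and $B_{s1}$ are disjoint subsets of $B_s$ and $B_{s0}$ has the same
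center as $B_s$. The formula $\{c(\alpha)\}=\bigcap_nB_{\alpha|n}$ defines an
embedding $c:\{0,1\}^\w\to I^\w$ that sends eventually zero sequences into
$u(Y)$. By the Tietze theorem there is a continuous $v:I^\w\to I$ with
$v(c(\alpha))=\sum_{j\in\w}\alpha_j2^{-j-1}$ for all $\alpha$. The map
$\beta:D\to\{0,1\}^\w$ assigning to a number its terminating binary expansion is
right-continuous. So $\sigma=(u|Y)^{-1}\circ c\circ\beta$ is as required.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{functor}.}
Since $\mathcal T$ is full, the embedding $I\subset FI$ is functorial, and we
have the embedding $z:H\to FI$ constructed above. The space $X$ is completely
regular as a subspace of $FX$. Take $f$ and $\sigma$ from Lemma~\ref{section},
and let $T=\{0\}\cup\{2^{-k}:k\ge1\}$ (resp.\ $T=[0,\frac12]$). The image $S$ of
$T\times\w$ in $H$ is a closed copy of $S_\w$ (resp.\ $IS_\w$). The formula
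$$
y(t,n)=\prod_{i=0}^{2^n-1}\sigma\Big(\frac{i}{2^n}\Big)^{-1}
\sigma\Big(\frac{i+t}{2^n}\Big)
$$
is continuous in $t\in T$ and gives the neutral element at $t=0$. It therefore
defines a continuous map $y:S\to FX$. From $f\circ\sigma=\id$ we get
$Ff\circ y=z|S$. This composition is an embedding, so $y$ is an embedding too.
Finally, the character of $FX$ is at least that of its subspace $S_\w$, namely
$\dd$.
\hfill$\Box$

\begin{thebibliography}{9}

\bibitem{BRZ} T.~Banakh, D.~Repov\v{s}, L.~Zdomskyy,
\emph{Fr\'echet-Urysohn fans in free topological groups},
J. Pure Appl. Algebra \textbf{212} (2008), 2105--2114; arXiv:0803.4117.

\bibitem{BZa} T.~Banakh, M.~Zarichnyi,
\emph{The interval $[0,1]$ admits no functorial embedding into a
finite-dimensional or metrizable topological group},
Serdica Math. J. \textbf{26} (2000), 1--4.

\bibitem{Er} P.~Erd\H{o}s,
\emph{Representations of real numbers as sums and products of Liouville numbers},
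Michigan Math. J. \textbf{9} (1962), 59--60.

\bibitem{Ma} G.~Marsaglia,
\emph{Random variables with independent binary digits},
Ann. Math. Statist. \textbf{42} (1971), 1922--1929.

\bibitem{Sa} R.~Salem,
\emph{On some singular monotonic functions which are strictly increasing},
Trans. Amer. Math. Soc. \textbf{53} (1943), 427--439.

\bibitem{Sh} D.~Shakhmatov,
\emph{A categorical version of the Lefschetz-N\"obeling-Pontryagin theorem on
embedding compacta in $\mathbb R^n$},
Topology Appl. \textbf{85} (1998), 345--349.

\end{thebibliography}

\end{document}
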